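\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\calO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qbar}{\overline{\Q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
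\numberwithin{equation}{section}

\begin{document}

\title{Almost all rational genus 2 curves with real multiplication have discriminant 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count genus 2 curves over $\Q$ whose Jacobians have real multiplication (RM) and no further endomorphisms, up to twist, by the size $B$ of the coefficients of an integral Weierstrass equation. The number with RM by the ring of integers of $\Q(\sqrt5)$ has exact order $B^3$. All other real quadratic orders together account for $O(B^{2.95})$. This proves unconditionally the analogue, for curves ordered by height, of the conjecture of Cowan and Martin that 100\% of quadratic newforms have rationality field $\Q(\sqrt5)$. The proof studies the threefold of sextics written in a basis of eigenforms, which is a quadric for discriminant 5 and has degree at least 5 otherwise.
\end{abstract}

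\maketitle

\section{Introduction}

This paper is about how often each real quadratic order occurs as the endomorphism ring of a genus 2 Jacobian over $\Q$. By \cite{Rib} and \cite{KW}, such a Jacobian comes from a weight 2 newform with quadratic rationality field, so this is also a question about how those fields are distributed.

Throughout, $D>0$ is a nonsquare discriminant, not necessarily fundamental, and $\calO_D$ is the order of discriminant $D$. For a squarefree binary sextic form $f$, let $C_f$ be the curve $y^2=f$ and $J_f$ its Jacobian. Let $\|f\|$ be the largest absolute value of a coefficient of $f$. If $f$ has rational coefficients, we say that $C_f$ has \emph{strict RM-$D$} when
\[ \End_\Q(J_f)=\End_{\Qbar}(J_f)\simeq\calO_D . \]
Strictness means that the associated newform has neither complex multiplication nor inner twists. Let $N_D(B)$ be the number of $\Qbar$-isomorphism classes of curves $C_f$ with strict RM-$D$, where $f$ has integer coefficients and $\|f\|\le B$.

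\begin{thm}\label{thm:main}
Let $\eps>0$. As $B\to\infty$,
\[ N_5(B)\asymp B^3 \qquad\text{and}\qquad \sum_{D\ne5}N_D(B)\ll_\eps B^{\frac52+\frac1{\sqrt5}+\eps}. \]
In particular, 100\% of genus $2$ curves over $\Q$ with strict RM have RM-$5$.
\end{thm}

Note that $\frac52+\frac1{\sqrt5}<2.95$. The theorem passes to modular forms as follows.

\begin{cor}\label{cor:forms}
Consider the quadratic twist classes of Galois orbits of newforms attached to the curves counted by $\sum_D N_D(B)$. The proportion whose rationality field is not $\Q(\sqrt5)$ is $O(B^{-1/20})$.
\end{cor}

We now recall what was known. Elkies and Kumar \cite{EK} found equations for the Hilbert modular surfaces $Y_-(D)$ with $D<100$ fundamental. A rational point on $Y_-(D)$ need not come from a curve over $\Q$, because of the Mestre obstruction. Cowan and Martin \cite{CM1} determined this obstruction for $D=5$ and gave generic Weierstrass models. With Frengley \cite{CFM}, they extended this to thirteen more discriminants.

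In \cite[Conjecture 1.2]{CM2}, Cowan and Martin conjecture that 100\% of the weight 2 newforms of degree 2 and squarefree level have rationality field $\Q(\sqrt5)$. Their theoretical evidence is a count of rational moduli points whose Igusa--Clebsch invariants satisfy $|I_{2j}|<B^{2j}$. For $D=5,8,12,13,17$ they obtain lower bounds with exponents $3,\frac32,2,1,1$, and they leave upper bounds as a question \cite[\S3.2]{CM2}. That count does not ask whether a point comes from a curve over $\Q$. Theorem \ref{thm:main} shows that the exponent 3 is correct for actual curves, and it supplies an upper bound for all other discriminants at once.

\subsection{Strategy of proof}
Infinitely many $D$ are involved, so we cannot work from equations for $Y_-(D)$. We also avoid invariants for as long as possible. Instead we write the sextic in the coordinates $X,Y$ that diagonalize the RM:
\begin{equation}\label{eq:F}
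F=a_6X^6+a_5X^5Y+\dots+a_1XY^5+a_0Y^6 .
\end{equation}
The closure of the set of forms so obtained is a cone $Z_D\subset\Aff^7$ over a projective threefold. By a \emph{plane} in a cone we mean a 3-dimensional complex linear subspace of it.

\begin{thm}\label{thm:geom}\leavevmode
\begin{enumerate}
\item The cone $Z_5$ is the quadric
\begin{equation}\label{eq:Q}
a_2=a_4=0,\qquad 20a_0a_6+5a_1a_5=a_3^2 .
\end{equation}
\item If $D\ne5$, then $Z_D$ has degree at least $5$.
\item If a squarefree form $F$ lies on a plane in $Z_D$, then $J_F$ is not simple.
\end{enumerate}
\end{thm}

This is proved in Section \ref{sec:eigen} by studying degenerations. In Section \ref{sec:red} we show that moving to eigenform coordinates increases $\|f\|$ by at most a constant factor. Thus $N_D(B)$ is bounded by a count of integral points on $Z_D$, and the Mestre obstruction never has to be computed. A quadric in five variables has $O(B^3)$ integral points of size at most $B$. In Section \ref{sec:cones} we show that the cones of degree at least 5 have fewer, away from their planes. Section \ref{sec:large} treats all large $D$ together, and Section \ref{sec:count} gives the lower bound and completes the proofs.

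\subsection{Models of curves}
Let $\phi=\frac{1+\sqrt5}2$, write $'$ for conjugation, and put $\xi=x+\phi$. By Theorem \ref{thm:geom}(1), a curve over $\Q$ with strict RM-5 has a model
\begin{equation}\label{eq:model}
y^2=\Tr\big(u\xi^6+v\xi^5\xi'\big)+w(\xi\xi')^3,\qquad 20\Nm u+5\Nm v=w^2,
\end{equation}
with $u,v\in\Q(\sqrt5)$ and $w\in\Q$. These are the models of \cite[\S6]{CM1} in a different normalization. We need them in this form because the coefficients are linear in the parameters.

\subsection{Additional remarks}
The conjecture of \cite{CM2} orders newforms by level, and it includes abelian surfaces that are not Jacobians. We do not prove it. In particular, we have no control over curves of small conductor and very large height. We also do not expect our exponent for $D\ne5$ to be sharp.

Several ideas come from elsewhere. Eigenforms for RM in genus 2 are studied in \cite{McM} and \cite{KM}, and the degenerations of the sextic in a basis of differentials appear in \cite{CFG}. Section \ref{sec:cones} uses the slicing method of \cite{BHS} and \cite{Sal}. Section \ref{sec:large} follows Masser \cite{Mas} in using endomorphism estimates to control exceptional points. It follows Ellenberg, Lawrence and Venkatesh \cite{ELV} in combining the determinant method with the monodromy of subvarieties of bounded degree.

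\section{Sextics in eigenform coordinates}\label{sec:eigen}

In this section we work over $\C$.

\subsection{The cones $Z_D$}
Let $F(X,Y)$ be a squarefree sextic. The map $\ell\mapsto\ell\cdot(Y\,dX-X\,dY)/y$ identifies linear forms in $X,Y$ with regular differentials on $C_F$. Rescaling $F$ or changing variables alters this identification only by a scalar. So $\End(J_F)$ acts on linear forms, compatibly with both operations.

An \emph{RM-$D$ structure} on a principally polarized abelian surface $A$ is an embedding $\iota:\calO_D\to\End(A)$ whose image is fixed by the Rosati involution and which does not extend to a larger order. The pairs $(A,\iota)$ are parametrized by an irreducible Hilbert modular surface \cite[\S4]{McM}. A very general such $A$ has endomorphism ring $\calO_D$, and hence is a Jacobian.

Let $Z_D^\circ$ be the set of squarefree $F$ for which $J_F$ has an RM-$D$ structure such that $\iota(\sqrt D)$ multiplies $X$ by $\sqrt D$ and $Y$ by $-\sqrt D$. Let $Z_D$ be its Zariski closure in $\Aff^7$. A pair $(J_F,\iota)$ determines $F$ up to rescaling $X$ and $Y$. Hence $Z_D$ is an irreducible cone of dimension 4, stable under diagonal substitutions. Replacing $\iota$ by its conjugate when necessary, we see that $Z_D$ is also stable under $X\leftrightarrow Y$ and under all automorphisms of $\C$. In particular it is defined over $\Q$. Since RM-$D$ structures specialize in smooth families, the squarefree forms in $Z_D$ are exactly those in $Z_D^\circ$.

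\subsection{Degenerations}
Let $R=\C[[t]]$. We freely replace $t$ by a root of itself. If $\calC/R$ is a stable curve with smooth generic fibre, then $H^0(\calC,\omega)$ is the cotangent lattice of the N\'eron model of its Jacobian. This lattice is therefore preserved by endomorphisms.

\begin{lemma}\label{lem:stable}
Let $\calC/R$ be a stable curve of genus $2$ with smooth generic fibre, and let $X,Y$ be a basis of $H^0(\calC,\omega)$. Let $F\in R[X,Y]$ define the branch locus of the canonical map of the generic fibre, scaled so that its reduction $F_0$ is nonzero.

If the special fibre has no separating node, then every root of $F_0$ has multiplicity at most $2$. Otherwise $F_0$ is a multiple of $\ell_1^3\ell_2^3$, where $\ell_1,\ell_2$ are nonzero differentials on the two components.
\end{lemma}

\begin{proof}
In the first case the canonical system has no base points. It presents $\calC$ as a double cover of $\PP^1_R$, and the special fibre has only nodes. In the second case the special fibre is a union $E_1\cup E_2$ of curves of arithmetic genus 1. The separating node is an isolated fixed point of the hyperelliptic involution of $\calC$, and three Weierstrass points specialize to each component. Away from that node, the canonical map contracts $E_i$ to the zero of $\ell_{3-i}$.
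\end{proof}

\begin{prop}\label{prop:degen}\leavevmode
\begin{enumerate}
\item No form in $Z_D$ has one double root and four simple roots.
\item If a nonzero form in $Z_D$ has a root of multiplicity at least $4$, that root is $X=0$ or $Y=0$.
\item Suppose $D=r^2+4s$ with $r,s\in\Z$ and $s\ge1$. Put $\lambda,\lambda'=(r\pm\sqrt D)/2$. Then $(\lambda X^2+rXY+\lambda'Y^2)^3\in Z_D$.
\end{enumerate}
\end{prop}

\begin{proof}
Given $F_0\in Z_D$, choose a lift $F\in Z_D(R)$ that is squarefree over $\C((t))$. We may assume that $C_F$ has a stable model $\calC$ and that $\iota$ is defined over $\C((t))$.

(1) For such an $F_0$, the model $y^2=F$ is stable and its special fibre is irreducible with one node. So $J_F$ has toric rank 1. But the character group of the torus, tensored with $\Q$, is a vector space over $\Q(\sqrt D)$.

(2) The lattice $H^0(\calC,\omega)$ is preserved by $\iota(\sqrt D)$, so it has a basis $t^aX,t^bY$. Suppose four roots of $F$ reduce to one point other than $0$ and $\infty$. Passing to the new basis multiplies the roots by $t^{a-b}$, so these four still have a common reduction. This contradicts Lemma \ref{lem:stable}.

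(3) Let $\psi:E_2\to E_1$ be a cyclic isogeny of elliptic curves of degree $s$. The endomorphism $\tau=\left(\begin{smallmatrix}r&\psi\\ \psi^\vee&0\end{smallmatrix}\right)$ of $E_1\times E_2$ is self-adjoint and satisfies $\tau^2=r\tau+s$. Since $\psi$ is cyclic, $\tau$ defines an RM-$D$ structure, with $\iota(\sqrt D)=2\tau-r$. Choose an arc through this point of the Hilbert modular surface whose generic point is a Jacobian. By Lemma \ref{lem:stable}, the form $\ell_1^3\ell_2^3$ lies in $Z_D$ when written in a basis of eigenforms.

Scale the differentials so that $\tau^*\ell_1=r\ell_1+\sqrt s\,\ell_2$ and $\tau^*\ell_2=\sqrt s\,\ell_1$. Write $\ell_2=\sqrt s\,(X+Y)$, where $\tau^*X=\lambda X$ and $\tau^*Y=\lambda'Y$. Then $\ell_1=\lambda X+\lambda'Y$, and $\ell_1\ell_2$ is proportional to $\lambda X^2+rXY+\lambda'Y^2$.
\end{proof}

\subsection{Discriminant 5}
\begin{proof}[Proof of Theorem \ref{thm:geom}(1)]
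Let $Q$ be the cone \eqref{eq:Q}. It is irreducible of dimension 4, and $\PP(Q)$ is smooth. Put $\mu,\mu'=m\pm n\sqrt5$ and $\nu=\mu\mu'$. By \cite[Proposition 6.3]{CM1}, for general $(m,n)\in\C^2$ the form with $a_2=a_4=0$ and
\[ (a_6,a_5,a_3,a_1,a_0)=\big(\mu'^2,\,-2\nu\mu',\,-10\nu(\nu-5),\,-2\nu(\nu-5)^2\mu,\,-(\nu-5)^3\mu^2\big) \]
defines the curve attached to the point $(m,n)$ of a birational model of $Y_-(5)$. These forms lie on $Q$, because
\[ -20\nu^2(\nu-5)^3+20\nu^3(\nu-5)^2=100\nu^2(\nu-5)^2 . \]
They have two moduli, so their images under diagonal substitutions are dense in $Q$. Hence a very general $F\in Q$ has $\End(J_F)\simeq\calO_5$. We must show that $X$ and $Y$ are eigenforms.

Let $\Theta(F)$ be the matrix of $\sqrt5$ on $X,Y$. It is defined up to sign, so the product of any two entries is a rational function on $\PP(Q)$. Suppose $F_0\in Q$ is nonzero and has no root of multiplicity 3 or more. Along any arc through $F_0$ with squarefree generic point, $y^2=F$ is a stable model and $X,Y$ is a basis of $H^0(\omega)$. So $\Theta$ is bounded along the arc.

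The remaining points of $\PP(Q)$ form a set of dimension at most 1. Indeed, a triple root at $X=0$ forces $a_0=a_1=0$ and then $a_3=0$, which defines a line. The same holds at $Y=0$. The forms with $a_2=a_4=0$ and a triple root at $X=Y$ make up a line in $\PP^4$. It contains $3X^5Y-10X^3Y^3+15XY^5-8Y^6$, which is not on $Q$, so it meets $\PP(Q)$ in a finite set. Any other triple root can be moved to $X=Y$ by a diagonal substitution.

Our rational functions therefore have no polar divisor, and so they are constant. Thus $\Theta$ is constant up to sign. As $Q$ is stable under the connected group of diagonal substitutions, $\Theta$ commutes with that group and is diagonal. So $Q\subseteq Z_5$, and both are irreducible of dimension 4.
\end{proof}

\subsection{Other discriminants}
\begin{proof}[Proof of Theorem \ref{thm:geom}(3)]
Let $\Lambda\subset Z_D$ be a plane containing a squarefree form. Write $\Lambda=h\Lambda_0$, where $\Lambda_0$ has no base points. Then $h$ is squarefree. The map $\PP^1\to\PP^2$ given by $\Lambda_0$ factors as a map $\psi:\PP^1\to\PP^1$ of degree $k$, followed by a birational map onto a curve $\Gamma$ of degree $n\ge2$. Here $kn+\deg h=6$.

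Suppose $k=1$. A general tangent line to $\Gamma$ is simply tangent at one point and transversal elsewhere, and it avoids any given finite set. It gives a member of $\Lambda$ with one double root and four simple roots, contrary to Proposition \ref{prop:degen}(1). Three cases remain. In each, $u,v$ denote suitable linear coordinates.

If $(k,n)=(2,3)$, then $h$ is constant and $\psi=(u^2:v^2)$. Every member of $\Lambda$ is invariant under $u\mapsto-u$.

If $(k,n)=(3,2)$, then $\Lambda$ consists of all quadratic forms in the two cubics defining $\psi$. A point of ramification index 2 would give a member with exactly one double root: multiply the fibre through that point by a general fibre. So $\psi$ is totally ramified at two points, and the members of $\Lambda$ are the forms $au^6+bu^3v^3+cv^6$.

If $(k,n)=(2,2)$, the members are the forms $h\cdot(au^4+bu^2v^2+cv^4)$. If $u\nmid h$, then a general member with $c=0$ has exactly one double root. So $u\mid h$, and likewise $v\mid h$. We may thus take $h=uv$.

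In the last two cases a squarefree member has $ac\ne0$. After rescaling $u$ it has $a=c$ and is invariant under $u\leftrightarrow v$. So in all three cases the curve has an involution other than the hyperelliptic one, and its Jacobian is not simple.
\end{proof}

Since a very general $F\in Z_D$ has simple Jacobian, it follows that $Z_D$ is not a union of planes.

\begin{proof}[Proof of Theorem \ref{thm:geom}(2)]
Since $\lambda\lambda'=-s$, the coefficients $a_6,\dots,a_0$ of the form in Proposition \ref{prop:degen}(3) are
\[ \lambda^3,\quad 3r\lambda^2,\quad 3\lambda(r^2-s),\quad r(r^2-6s),\quad 3\lambda'(r^2-s),\quad 3r\lambda'^2,\quad \lambda'^3 . \]
Take $r=1$ if $D$ is odd, $r=4$ if $D=20$, and $r=2$ otherwise. For $D\ne5$, all seven coefficients are then nonzero.

The torus $(X,Y)\mapsto(zX,z^{-1}Y)$ preserves $Z_D$ and acts on the seven monomials with distinct weights. So the linear span of $Z_D$ is spanned by monomials, and is therefore all of $\Aff^7$. Hence $\PP(Z_D)$ is a nondegenerate threefold in $\PP^6$, and its degree is at least 4. If the degree is 4, it is a rational normal scroll or a cone over the Veronese surface \cite{EH}. A scroll is excluded because $Z_D$ is not a union of planes.

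Suppose it is a cone over the Veronese surface. The vertex is fixed by the torus and by $X\leftrightarrow Y$, so it is $X^3Y^3$. Projecting from the vertex, the torus acts on $\PP^5$ with weights $\pm2,\pm4,\pm6$ and preserves a Veronese surface. This action comes from $\PP^2$, so up to a common shift the weights are the sums $m_i+m_j$ for some $m_1\le m_2\le m_3$. The mean of the largest and smallest weights is then again a weight. As 0 is not a weight, this is impossible.
\end{proof}

\section{Reduction of sextics}\label{sec:red}

Fix $D$ and put $K=\Q(\sqrt D)$. Let $L_D\simeq\Z^7$ be the lattice of forms \eqref{eq:F} whose coefficients are integers of $K$ with $a_{6-i}=a_i'$. We measure their size by the coefficients in a fixed real embedding. The cone $Z_D$ is stable under $X\leftrightarrow Y$, so it is also defined over $\Q$ in the coordinates given by a basis of $L_D$.

Suppose $C_f$ has strict RM-$D$. Then $\sqrt D$ acts on linear forms by a rational matrix, whose eigenvectors are conjugate over $K$. So there is $e\in K^2$ such that
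\[ F(X,Y)=f(Xe+Ye')\in Z_D\cap(L_D\otimes\Q). \]
The vector $e$ may be very large. The next lemma shows that $F$ is correspondingly close to zero at every place where $e$ and $e'$ are nearly parallel.

For a place $w$ of $K$, let $\|\cdot\|_w$ be the maximum norm on coordinates or coefficients. In this section, implied constants depend only on $D$ and $w$, and they equal 1 for all $w$ outside a finite set depending only on $D$.

\begin{lemma}\label{lem:local}
Let $f$ be a sextic over $K_w$, and let $e_1,e_2$ be a basis of $K_w^2$ with $\|e_1\|_w=\|e_2\|_w=1$. If $F=f(Xe_1+Ye_2)$ lies in $Z_D$, then
\[ \|F\|_w\ll|\det(e_1,e_2)|_w^3\,\|f\|_w . \]
\end{lemma}

\begin{proof}
Write any sextic as $F=\sum_j c_j(F)(X+Y)^jY^{6-j}$. By Proposition \ref{prop:degen}(2), the linear forms $c_0,\dots,c_3$ have no common zero on $Z_D$ other than 0. By the Nullstellensatz over $\Q$, a power of each $a_i$ is congruent modulo the ideal of $Z_D$ to a homogeneous element of $(c_0,\dots,c_3)$. Hence
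\begin{equation}\label{eq:null}
\|F\|_w\ll\max_{j\le3}|c_j(F)|_w\qquad\text{for all } F\in Z_D(K_w).
\end{equation}

We may assume that the first coordinate of $e_1$ has absolute value 1. Write $e_2=ue_1+d\cdot(0,1)$, so that $|u|_w\le1$ and $|d|_w=|\det(e_1,e_2)|_w\ll1$. If $w$ is finite and $|u|_w<1$, or $w$ is real and $|u|_w<\frac12$, then $|d|_w\gg1$ and the claim is trivial. Otherwise we divide $e_2$ by $u$. This keeps $F$ in $Z_D$ and changes all our quantities by bounded factors. Now
\[ F=f\big((X+Y)e_1+dY\cdot(0,1)\big)=\sum_j\beta_j(X+Y)^j(dY)^{6-j},\qquad|\beta_j|_w\ll\|f\|_w . \]
So $|c_j(F)|_w\ll|d|_w^3\|f\|_w$ for $j\le3$, and \eqref{eq:null} finishes the proof.
\end{proof}

\begin{prop}\label{prop:red}
There is a constant $M=M(D)$ with the following property. If $f$ has integer coefficients and $C_f$ has strict RM-$D$, then $C_f$ is isomorphic over $\Qbar$ to $C_b$ for some $b\in Z_D\cap L_D$ with $\|b\|\le M\|f\|$.
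\end{prop}

\begin{proof}
Multiply $e$ by an element of $K^\times$ so that its coordinates generate one of a fixed finite set of fractional ideals. Then multiply it by a unit so that its norms at the two real places are within a bounded factor of each other. We now have $\|e\|_w\asymp\|e'\|_w$ at every place $w$.

Put $\Delta=\det(e,e')$. Apply Lemma \ref{lem:local} to $e$ and $e'$, each divided by its largest coordinate. For the coefficients $a_i$ of $F=f(Xe+Ye')$ this gives
\[ |a_i|_w\ll|\Delta|_w^3\left(\frac{\|e\|_w}{\|e'\|_w}\right)^{i-3}\|f\|_w\ll|\Delta|_w^3\,\|f\|_w . \]
Since $\Delta'=-\Delta$, the number $\sqrt D/\Delta$ is rational. So $(\sqrt D/\Delta)^3F$ lies in $Z_D\cap(L_D\otimes\Q)$. It has bounded denominators, and it has size $O(\|f\|)$ at the real places. Take $b$ to be a fixed integer multiple of it.
\end{proof}

\section{Integral points on cones}\label{sec:cones}

We use three known results. The size of an integral point is the largest absolute value of a coordinate.

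\begin{itemize}
\item (Salberger \cite[Theorem 7.2]{Sal}; see also \cite[Theorem 1.1]{BV}.) Let $S\subset\Aff^3_\Q$ be a geometrically integral surface of degree $\delta$. With $O(B^{2/\sqrt\delta+\eps})$ exceptions, its integral points of size at most $B$ lie on $O(B^{1/\sqrt\delta+\eps})$ curves of degree $O(1)$. The constants depend only on $\delta$ and $\eps$.
\item (Pila \cite{Pil}.) An irreducible variety in $\Aff^N$ of dimension $n\ge1$ and degree $\delta$ has $O_{N,\delta,\eps}(B^{n-1+1/\delta+\eps})$ integral points of size at most $B$.
\item (Segre \cite{Seg}; see also \cite{Rog}.) A projective threefold covered by an irreducible family of lines of dimension at least 3 is a linear space, a quadric, or a one-parameter family of planes.
\end{itemize}

\begin{prop}\label{prop:cone}
Let $Z\subset\Aff^7_\Q$ be the cone over a geometrically integral threefold of degree $\delta\ge5$. Suppose that $Z$ is not a union of planes. Then the number of integral points of size at most $B$ on $Z$ that lie on no plane in $Z$ is $O_{Z,\eps}(B^{5/2+1/\sqrt\delta+\eps})$.
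\end{prop}

\begin{proof}
By Segre's theorem, each component of the variety of lines on $\PP(Z)$ either has dimension at most 2 or sweeps out a proper closed subset. Choose general integral linear forms $z_1,\dots,z_5$ on $\Aff^7$. They have the following properties.
\begin{enumerate}
\item They map $Z$ finitely and birationally onto a hypersurface $G=0$ of degree $\delta$ in $\Aff^5$, and $G(0,0,z_3,z_4,z_5)\neq0$.
\item By Bertini's theorem, the surface $S_c:G(c_1,c_2,z_3,z_4,z_5)=0$ is geometrically integral for all but finitely many ratios $(c_1:c_2)$.
\item The lines of $\PP(Z)$ that meet $\{z_1=z_2=0\}$ lie in a proper closed subset. Indeed, in each component of dimension at most 2, they form a family of dimension at most 1.
\end{enumerate}
Let $Z'\subsetneq Z$ be a closed subcone containing the locus $z_1=z_2=0$, the hyperplane sections excluded in (2), and the lines in (3). A component of $Z'$ of dimension at most 2 has $O(B^2)$ points of size at most $B$. A component of dimension 3 is either a plane or, by Pila's theorem, has $O(B^{5/2+\eps})$ such points.

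For points outside $Z'$, fix the value $c=(c_1,c_2)$ of $(z_1,z_2)$. There are $O(B^2)$ choices. Apply Salberger's theorem to $S_c$ and pull back to $Z$. With $O(B^{2/\sqrt\delta+\eps})$ exceptions, the points in this slice lie on $O(B^{1/\sqrt\delta+\eps})$ irreducible curves of bounded degree.

Suppose one of these curves is an affine line. It spans a line of $\PP(Z)$, and its direction is a point of that line with $z_1=z_2=0$. So it lies in $Z'$. Each of the other curves has $O(B^{1/2+\eps})$ points by Pila's theorem. As $2/\sqrt\delta<\frac12+1/\sqrt\delta$, summing over $c$ gives the bound.
\end{proof}

\begin{cor}\label{cor:fixed}
We have $N_5(B)\ll B^3$. For each $D\ne5$ we have $N_D(B)\ll_{D,\eps}B^{5/2+1/\sqrt5+\eps}$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:red}, $N_D(B)$ is at most the number of squarefree $b\in Z_D\cap L_D$ with $\|b\|\le MB$ and $J_b$ simple. For $D=5$ these are zeros of a nondegenerate quadratic form in five variables, and it is classical that there are $O(B^3)$ of them. For $D\ne5$, apply Theorem \ref{thm:geom}(2),(3) and Proposition \ref{prop:cone}.
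\end{proof}

\section{Large discriminants}\label{sec:large}

The constants in Corollary \ref{cor:fixed} depend on $D$, so the sum over $D$ needs a separate argument. Let $\calH_D$ be the closure of the image of $Z_D^\circ$ in the space $\PP^3_{1,2,3,5}$ of Igusa--Clebsch invariants. This Humbert surface is irreducible and defined over $\Q$. Consider the finite morphism
\[ \pi=(I_2^{30}:I_4^{15}:I_6^{10}:I_{10}^{6}):\PP^3_{1,2,3,5}\longrightarrow\PP^3 . \]
Let $d_D$ be the degree of the surface $\pi(\calH_D)$.

By \cite[\S8]{vdG}, the Humbert surface lies in the zero set of a nonzero Siegel modular form of level 1 and even weight $O(D^2)$. By \cite{Igu}, such a form is a polynomial of the same weight in $I_2,\dots,I_{10}$. Hence
\begin{equation}\label{eq:deg}
d_D\ll D^2 .
\end{equation}

\begin{lemma}\label{lem:mono}
For each $E$ there is $D_0$ with the following property. Let $\Gamma\subset\calH_D$ be an irreducible curve through a point whose Jacobian has endomorphism ring $\calO_D$. If $\deg\pi(\Gamma)\le E$, then $D\le D_0$.
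\end{lemma}

\begin{proof}
Let $U$ be the variety of squarefree sextics and $\widetilde\Gamma\subset U$ the preimage of $\Gamma$. It is a component of the preimage of $\pi(\Gamma)$, so its degree is bounded in terms of $E$. Let $G\subset\mathrm{Sp}_4(\Z)$ be the monodromy group of $H_1(J_F,\Z)$ over the smooth locus of $\widetilde\Gamma$. Subvarieties of $U$ of bounded degree belong to finitely many algebraic families. By semialgebraic triviality \cite{Har}, their smooth loci fall into finitely many isotopy classes in $U$. So there are finitely many possibilities for $G$ up to conjugacy in $\mathrm{Sp}_4(\Z)$. It suffices to show that $G$ determines $D$.

The endomorphism ring of a very general Jacobian over $\widetilde\Gamma$ contains $\calO_D$. It also embeds in the endomorphism ring at the given point, so it equals $\calO_D$. The generic Hodge group is therefore $\mathrm{Res}_{K/\Q}\SL_2$ with $K=\Q(\sqrt D)$, which is almost simple over $\Q$. The identity component $G^0$ of the Zariski closure of $G$ is a normal subgroup of it \cite[Theorem 1]{And}. It is nontrivial because the family is not isotrivial. So $G^0$ is the whole Hodge group, and its commutant in $M_4(\Z)$ is $\calO_D$.
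\end{proof}

\begin{prop}\label{prop:large}
For each $\eps>0$ there is $D_0$ such that $\sum_{D>D_0}N_D(B)\ll_\eps B^\eps$.
\end{prop}

\begin{proof}
Let $C_f$ be counted by $N_D(B)$, with $B\ge2$. The stable Faltings height of $J_f$ is $O(\log B)$. Masser and W\"ustholz \cite{MW2} bound the discriminant of the endomorphism ring of a principally polarized abelian surface over $\Q$ by a fixed power of this height. So
\begin{equation}\label{eq:MW}
D\ll(\log B)^\kappa
\end{equation}
for an absolute constant $\kappa$. Also, $\pi$ sends the moduli point $P$ of $C_f$ to a rational point of height at most $T$, where $T\asymp B^{60}$.

We use two results of \cite{CCDN}, whose constants are absolute. By Theorem 3.1.1 there, the rational points of height at most $T$ on an integral surface of degree $d$ in $\PP^3_\Q$ are zeros of a form of degree $O(d^4T^{3/(2\sqrt d)}\log T)$ that does not vanish on the surface. By Theorem 2 there, an integral curve of degree $d$ in $\PP^3_\Q$ has $O(d^4T^{2/d})$ rational points of height at most $T$. The latter also holds for an irreducible curve not defined over $\Q$, by intersecting it with a conjugate.

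Fix $E$, take $D_0$ from Lemma \ref{lem:mono}, and let $D>D_0$ with $N_D(B)>0$. Pull back a general plane through $\pi(P)$ to $\calH_D$, and apply the lemma to a component through $P$. This shows that $d_D>E$. Let $g$ be the form given by the first result for $\pi(\calH_D)$.

The zero locus of $g\circ\pi$ on $\calH_D$ has pure dimension 1 and contains every point $P$ that we count. By the lemma, each $\pi(P)$ therefore lies on a component of $\pi(\calH_D)\cap\{g=0\}$ of degree greater than $E$. The degrees of the components sum to at most $d_D\deg g$, and the fibres of $\pi$ have bounded size. Hence
\[ N_D(B)\ll(d_D\deg g)^4\,T^{2/E}\ll d_D^{20}(\log T)^4\,T^{6/\sqrt E+2/E}. \]
Sum over $D$ using \eqref{eq:deg} and \eqref{eq:MW}, and take $E$ large.
\end{proof}

\section{Counts of rational curves}\label{sec:count}

\subsection{The lower bound}
\begin{prop}\label{prop:lower}
For large $B$, we have $N_5(B)\gg B^3$.
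\end{prop}

\begin{proof}
We construct many solutions of \eqref{eq:model}, check that they have strict RM, and bound the number that give the same curve. Write $(11)=\frakp\frakp'$ in $\calO_5=\Z[\phi]$.

\emph{Construction.} Consider the pairs $(\alpha,n)\in\calO_5\times\Z$ such that
\begin{itemize}
\item $\alpha,\alpha'\in[B,2B]$, and $\alpha$ is coprime to $55$ and divisible by no rational prime;
\item $1\le n\le B$, $11\mid n$, and $\gcd(n,\Nm\alpha)=1$.
\end{itemize}
The conditions at each prime have positive density. Those at a prime $p\nmid55$ remove $O(B^3/p^2)$ pairs, uniformly in $p$. So there are $\gg B^3$ such pairs.

The trace form has discriminant 5, so the conditions on $\alpha$ make $\beta\mapsto\Tr(\alpha\beta')$ a surjection $\calO_5\to\Z$, with kernel $\Z\sqrt5\alpha$. The solutions of $\Tr(\alpha\beta')=10n^2$ are therefore
\[ \beta=(c+t\sqrt5)\alpha,\qquad c=5n^2/\Nm\alpha\in(0,5], \]
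where $t$ runs through a coset of $\Z$ in $\Q$. Here $t$ is integral at 11 and $c\equiv0\pmod{11}$. Choose $t\in[10,21)$ with $t\sqrt5\equiv1\pmod\frakp$, and put
\[ u=\alpha+\beta,\qquad v=2\phi(\alpha-\beta),\qquad w=20n . \]
Since $\Nm\phi=-1$, we have $20\Nm u+5\Nm v=40\Tr(\alpha\beta')=w^2$. So
\[ b=uX^6+vX^5Y+wX^3Y^3+v'XY^5+u'Y^6 \]
lies in $Z_5$. Distinct pairs $(\alpha,n)$ give distinct forms $b$, and $|u|,|u'|,|v|,|v'|\asymp B$.

The ideal $(u,v)$ divides $4\alpha$ and $4\beta$. An odd prime ideal dividing it would divide $\alpha$ and $10n^2=\alpha\beta'+\alpha'\beta$, which is impossible. As 2 is inert and does not divide $\alpha$, the ideal $(u,v)$ divides 4.

Let $f(x_1,x_2)=b(x_1+\phi x_2,\,x_1+\phi'x_2)$. It has integer coefficients and $\|f\|\ll B$.

\emph{Strictness.} Modulo $\frakp$ we have $u'\equiv v\equiv w\equiv0$, while $u$ and $v'$ are units. So $C_f$ has good reduction at 11, and its reduction is geometrically isomorphic to $y^2=x^5+1$. In particular $b$ is squarefree, so $J_f$ has an RM-5 structure. The matrix of $\sqrt5$ on $x_1,x_2$ is rational. Endomorphisms act faithfully on differentials, so the RM is defined over $\Q$.

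The Jacobian of $y^2=x^5+1$ is simple with CM by $\Q(\zeta_5)$, and 11 splits completely in this field. Its reduction at 11 therefore has geometric endomorphism algebra $\Q(\zeta_5)$. So $\End_{\Qbar}(J_f)\otimes\Q$ is $\Q(\sqrt5)$ or $\Q(\zeta_5)$. In the second case, since $\sqrt5$ is defined over $\Q$, all endomorphisms would be defined over a field of degree at most 2. That field would contain the reflex field $\Q(\zeta_5)$, which is absurd. Thus $C_f$ has strict RM-5.

\emph{Multiplicity.} Suppose two of our forms $b$ and $\tilde b$ define isomorphic curves. An isomorphism preserves or exchanges the two eigenlines. So, after possibly exchanging $X$ and $Y$ in $b$, their coefficients satisfy $\tilde a_i=\gamma s^{i-3}a_i$ for some $\gamma,s\in\C^\times$. Then $\gamma=\tilde w/w$ is rational. Also $s=(\tilde u/u)/(\tilde v/v)$ lies in $\Q(\sqrt5)$, and the relations for $i=0,1$ give $s'=s^{-1}$.

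Suppose $\ord_\frakq s=j>0$ for a prime $\frakq$ above $p$. Then $p$ splits, so $p$ is odd and $\ord_{\frakq'}s=-j$. One of $\tilde u=\gamma s^3u$ and $\tilde v=\gamma s^2v$ is a unit at $\frakq$, which forces $\ord_p\gamma\le-2j$. One of $u$ and $v$ is a unit at $\frakq'$, which forces $\ord_p\gamma\ge2j$. This contradiction shows that $s$ is a unit.

Both conjugates of $s$ are bounded, so there are $O(1)$ choices for $s$. Finally $\gamma\cdot(u,v)=(\tilde u,\tilde v)$, and both ideals divide 4, so there are $O(1)$ choices for $\gamma$. Hence we have found $\gg B^3$ isomorphism classes with $\|f\|\ll B$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Corollary \ref{cor:fixed} and Proposition \ref{prop:lower} give $N_5(B)\asymp B^3$. By Proposition \ref{prop:large} there is $D_0$ such that the discriminants $D>D_0$ contribute $O(B)$. Apply Corollary \ref{cor:fixed} to the finitely many remaining $D\ne5$.
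\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:forms}]
By Theorem \ref{thm:main}, there are $O(B^{5/2+1/\sqrt5+\eps})$ twist classes with rationality field other than $\Q(\sqrt5)$. Since $\frac12-\frac1{\sqrt5}>\frac1{20}$, it suffices to show that each twist class arises from $O(B^\eps)$ of the curves counted by $N_5(B)$.

Two such curves with the same twist class have Jacobians that are isogenous over a field of degree at most 2. By the isogeny estimate of \cite{MW1}, there is then an isogeny between them of degree $(\log B)^{O(1)}$. An abelian surface has $(\log B)^{O(1)}$ subgroups of at most this order. An abelian surface with endomorphism ring $\calO_5$ has at most one principal polarization up to isomorphism, because every totally positive unit of $\calO_5$ is a square. The claim follows from the Torelli theorem.
\end{proof}

\begin{rem}
The bound for $D\ne5$, and hence the 100\% statement, also holds if curves are counted up to isomorphism over $\Q$. Within one $\Qbar$-isomorphism class, the curves $C_f$ with a given value of $\disc f$ differ by quadratic twists unramified outside $2\disc f$. So there are $O(B^\eps)$ of them.

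For fixed $D$, the form $b$ of Proposition \ref{prop:red} determines $\disc f$, since $\disc b/\disc f$ is a constant. So Corollary \ref{cor:fixed} loses only a factor $B^\eps$. For $D>D_0$, the invariants of $f$ are $(\mu^jI_{2j})$, where $(I_{2j})$ is a minimal integral representative of the moduli point and $\mu$ is an integer with $\mu\ll B^2$. So by Proposition \ref{prop:large} the large discriminants contribute $O(B^{2+\eps})$.
\end{rem}

\end{document}
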